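\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A short proof of the blow-up criterion for the heat flow of isometric
$G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact $7$-manifold, the heat flow of isometric $G_2$-structures is a
semilinear equation for a unit octonion section $V$. Grigorian proved that the
torsion blows up at a finite singular time, and gave a lower bound for the
rate. We give a short proof of this theorem from the scalar maximum principle.
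The constraint $|V|=1$ makes the differential inequality for every higher
derivative linear, so neither Shi-type estimates nor parabolic smoothing
estimates are needed. We then reprove his theorem on convergence to a
torsion-free $G_2$-structure, without the monotonicity formula or
$\varepsilon$-regularity, and remove its smallness hypothesis.
\end{abstract}

\section{Introduction}

It is not known which compact $7$-manifolds carry torsion-free
$G_2$-structures. Since Bryant introduced the Laplacian flow \cite{Bryant},
several geometric flows have been proposed as ways to improve a given
$G_2$-structure. One of them keeps the metric fixed and decreases the
$L^2$-norm of the torsion. Grigorian \cite{Gri17} described the
$G_2$-structures with a given metric by unit sections $V$ of an octonion bundle
with a metric connection $D$. In these terms the torsion has norm $|DV|$, and
the flow is
\begin{equation}\label{flow}
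\frac{\partial V}{\partial t}=\Delta_DV+|DV|^2V,\qquad V(0)=V_0 .
\end{equation}

The basic theory of this equation was developed in \cite{Gri19}. Write
$\Lambda(t)=\max_M|DV(t)|^2$. We give short proofs of the following results.
\begin{enumerate}
\item If the maximal existence time $t_{\max}$ is finite, then
$\Lambda(t)\to\infty$ as $t\to t_{\max}$, and
\[
\Lambda(t)\ge\frac{1}{2(t_{\max}-t)}-C_0 ,
\]
where $C_0$ depends only on the background curvature and torsion. This is the
main existence theorem \cite[Theorem 5.6]{Gri19}.
\item If $U$ defines a torsion-free $G_2$-structure and
$\langle V_0,U\rangle$ vanishes nowhere, then the flow exists for all time and
converges to a torsion-free $G_2$-structure. This is
\cite[Theorem 8.6]{Gri19} without its assumption that $\Lambda(0)$ is small.
\end{enumerate}

The work in the first result is to pass from a bound on $DV$ to bounds on all
derivatives. In \cite{Gri19}, and independently in the paper of Dwivedi,
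Gianniotis and Karigiannis \cite[Section 3]{DGK}, this is done through
scale-invariant estimates modelled on those of Shi \cite{Shi}. Recent
continuation criteria for related flows take the same route \cite{FFLMS}.
Loubeau and S\'a Earp \cite{LSE} work instead with an equivariant harmonic map
flow on the frame bundle. One can also appeal to the regularity theory of
semilinear systems, which rests on smoothing estimates for the heat semigroup
\cite[Chapter 15]{Taylor}.

We use none of these tools. The most dangerous term in the evolution of
$|D^kV|^2$ has the factor $\langle V,D^kV\rangle$, and this factor involves only
lower derivatives because $|V|=1$. Once the lower derivatives are bounded, we
therefore get
\[
(\partial_t-\Delta)|D^kV|^2\le C\bigl(1+|D^kV|^2\bigr),
\]
which rules out blow-up in finite time. The argument is the same for all
$k\geq2$ and needs no auxiliary function.

The closest earlier argument is Grigorian's. The Bochner inequality and the
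comparison with a Riccati equation are as in \cite{Gri19}, following Eells and
Sampson \cite{ES}. The identity for $\langle V,D^kV\rangle$ also appears there
for $k=2,3$, inside a Bernstein argument with a product of two derivative norms
at each order. Our observation is that the identity makes that argument
unnecessary. Induction on the order of the derivative by means of the maximum
principle is, of course, familiar from the Ricci flow.

Section \ref{secOct} fixes notation, and Section \ref{secHeat} proves the first
result. Section \ref{secConv} proves the second. There we bound the quotient
$|DV|^2/\langle V,U\rangle^2$. This device is classical for harmonic maps into
a hemisphere or a regular ball: see Choi \cite{Choi}, and Jost \cite{Jost} and
Liu \cite{Liu} for the heat flow with such targets. It replaces Sections 6 and 7
of \cite{Gri19} in the proof of convergence. As a corollary we obtain
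convergence for small initial torsion \cite[Corollary 7.2]{Gri19}, in the
stronger form due to Fadel, Loubeau, Moreno and S\'a Earp \cite{FLMS}.

\section{Octonion bundle}\label{secOct}

Let $M$ be a compact $7$-manifold without boundary. Fix a background
$G_2$-structure $\varphi$, with metric $g$, Levi-Civita connection $\nabla$ and
torsion $T$, normalized by
$\nabla_a\varphi_{bcd}=2T_a{}^{m}(\ast\varphi)_{mbcd}$. The cross product of
$\varphi$ makes $\mathbb OM=\Lambda^0\oplus TM$ a bundle of octonion algebras,
and $T$ is a $1$-form with values in $\operatorname{Im}\mathbb OM=TM$. Set
\[
D_XA=\nabla_XA-AT_X .
\]
We take the following algebraic facts from \cite{Gri17}.
\begin{enumerate}
\item[(a)] The connection $D$ is metric, and $D(AB)=(\nabla A)B+A(DB)$.
\item[(b)] A unit section $V$ defines a $G_2$-structure
$\sigma_V(\varphi)=\sigma_{-V}(\varphi)$ with metric $g$. Its torsion is
$-(DV)V^{-1}$, which has norm $|DV|$.
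\item[(c)] The curvature of $D$ is
$F_{ab}A=\Riem_{ab}(A)-\frac14A(\pi_7\Riem)_{ab}$, where
$(\pi_7\Riem)_{ab}{}^c=\Riem_{abmn}\varphi^{mnc}$.
\end{enumerate}
Fact (c) serves only to identify what the constant $C_0$ depends on.

We extend $D$ to $\mathbb OM$-valued tensors using $\nabla$, and put
$\Delta_D=D^aD_a$. Since $D$ is metric, every such tensor $P$ satisfies
\begin{equation}\label{bochner}
\Delta|P|^2=2\langle\Delta_DP,P\rangle+2|DP|^2 .
\end{equation}
The symbol $\ast$ between tensors denotes a linear combination, with constant
coefficients, of their products and contractions.

\begin{lemma}\label{lemComm}
For each $k\ge1$ there is a constant $c_k\geq0$ such that every section $V$ of
$\mathbb OM$ satisfies
\[
2\bigl|\langle D^k\Delta_DV-\Delta_DD^kV,\,D^kV\rangle\bigr|
\le c_k\sum_{j=0}^k|D^jV|^2 .
\]
The constant $c_1$ depends only on the suprema of $|\Riem|$, $|\dv\Riem|$ and
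$|T||\Riem|$.
\end{lemma}

\begin{proof}
Two applications of the Ricci identity give
\begin{equation}\label{comm}
D_b\Delta_DV-\Delta_DD_bV=(2F_{ba}-\Ric_{ba})D^aV+(D^aF_{ba})V .
\end{equation}
Both $\nabla\varphi$ and $D-\nabla$ are linear in $T$. By (c), the coefficients
in \eqref{comm} are therefore bounded by universal multiples of $|\Riem|$ and
$|\dv\Riem|+|T||\Riem|$. This proves the case $k=1$.

On tensors the same calculation gives
$D\Delta_DP-\Delta_DDP=\mathcal R\ast DP+D\mathcal R\ast P$, where
$\mathcal R=(\Riem,F)$. By induction,
$D^k\Delta_DV-\Delta_DD^kV=\sum_{j=0}^kD^{k-j}\mathcal R\ast D^jV$. These
coefficients are bounded because $M$ is compact.
\end{proof}

\section{Heat flow}\label{secHeat}

A solution of \eqref{flow} will always be a smooth family of unit sections. We
write
\[
e=|DV|^2,\qquad \Lambda(t)=\max_Me(\cdot,t),\qquad L=\partial_t-\Delta .
\]
We use two standard results.

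\emph{Short-time existence} \cite{Bagaglini,LSE}. For every smooth unit section
$V_0$, equation \eqref{flow} has a unique solution on $M\times[0,\delta)$ for
some $\delta>0$. This defines the maximal interval $[0,t_{\max})$. We use no
information about the size of $\delta$.

\emph{The maximum principle} \cite[Theorem 3.1.1]{Topping}. Let
$\Phi:\mathbb R\to\mathbb R$ be smooth, and let $u$ be a smooth function on
$M\times[s,s']$ with $Lu\le\Phi(u)$. If $y'=\Phi(y)$ on $[s,s']$ and
$u(\cdot,s)\le y(s)$, then $u\le y$ on $M\times[s,s']$.

\begin{theorem}[{\cite[Theorem 5.6]{Gri19}}]\label{thmMain}
Let $V$ be a solution of \eqref{flow} whose maximal interval $[0,t_{\max})$ is
finite. There is a constant $C_0>0$, depending only on the curvature and
torsion of $\varphi$, such that
\begin{equation}\label{rate}
\Lambda(t)\ge\frac1{2(t_{\max}-t)}-C_0\qquad\text{for all }t\in[0,t_{\max}).
\end{equation}
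In particular, $\Lambda(t)\to\infty$ as $t\to t_{\max}$.
\end{theorem}

The proof has two steps, which both start from Lemma \ref{lemEvol}.
\begin{enumerate}
\item The function $e$ obeys a Riccati inequality. If \eqref{rate} fails at
one time, then $e$ stays bounded.
\item Each higher derivative obeys a linear inequality (Lemma \ref{lemLin}).
It therefore stays bounded too, and the flow continues.
\end{enumerate}

\begin{lemma}\label{lemEvol}
Along the flow, for every $k\ge1$,
\begin{equation}\label{evol}
L|D^kV|^2\le-2|D^{k+1}V|^2+2\langle D^k(eV),D^kV\rangle
+c_k\sum_{j=0}^k|D^jV|^2 .
\end{equation}
In particular,
\begin{equation}\label{evol1}
Le\le-2|D^2V|^2+2e^2+c_1(1+e).
\end{equation}
\end{lemma}

\begin{proof}
The connection does not depend on $t$, so
$\partial_tD^kV=D^k\Delta_DV+D^k(eV)$. Pair this with $2D^kV$, and apply
\eqref{bochner} and Lemma \ref{lemComm} to get \eqref{evol}. For $k=1$ we have
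$\langle V,DV\rangle=0$, and hence $\langle D(eV),DV\rangle=e^2$.
\end{proof}

\begin{lemma}\label{lemLin}
Let $k\ge2$ and $t_{\max}\le\infty$. Suppose that $|D^jV|$ is bounded on
$M\times[0,t_{\max})$ for all $j<k$. Then there is a constant $C$ such that, on
$M\times[0,t_{\max})$,
\begin{equation}\label{linear}
L|D^kV|^2\le-|D^{k+1}V|^2+C\bigl(1+|D^kV|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=|D^kV|$ and $b=|D^{k+1}V|$. Below, $C$ denotes constants independent of
$(x,t)$, and all summation indices are at least $1$. The Leibniz rule gives
$D^k(eV)=\nabla^ke\otimes V+Q$, where
\[
\nabla^ke=\sum_{i+j=k+2}D^iV\ast D^jV,\qquad
Q=\sum_{i+j+l=k+2}D^iV\ast D^jV\ast D^lV .
\]
In the first sum, the index $k+1$ occurs only together with the index $1$. In
the second, no index exceeds $k$, and at most one equals $k$ because
$2k+1>k+2$. Hence
\[
|\nabla^ke|\le C(1+a^2+b),\qquad |Q|\le C(1+a).
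\]
Differentiating $|V|^2=1$ a total of $k$ times gives
\[
\langle V,D^kV\rangle=\sum_{i+j=k}D^iV\ast D^jV ,
\]
which is bounded. Therefore
\[
\langle D^k(eV),D^kV\rangle
\le|\nabla^ke|\,|\langle V,D^kV\rangle|+|Q|\,a\le C(1+a^2+b).
\]
Now \eqref{evol} gives $La^2\le-2b^2+C(1+a^2+b)$, and \eqref{linear} follows
from $Cb\le b^2+C^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $C_0=1+c_1$. By \eqref{evol1},
\[
L(e+C_0)\le2(e+C_0)^2 .
\]
Suppose that \eqref{rate} fails at some time $s$. Then the solution
\[
y(t)=\Bigl(\frac1{\Lambda(s)+C_0}-2(t-s)\Bigr)^{-1}
\]
of $y'=2y^2$ is finite on the closed interval $[s,t_{\max}]$. The maximum
principle gives $e+C_0\le y$ for $t\geq s$. So $|DV|$ is bounded on
$M\times[0,t_{\max})$.

If the derivatives of order less than $k$ are bounded, then Lemma \ref{lemLin}
and the maximum principle give
\[
1+|D^kV|^2\le\exp(Ct_{\max})\max_M\bigl(1+|D^kV_0|^2\bigr).
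\]
By induction, every $D^kV$ is bounded, and by \eqref{flow} so is every
$\partial_tD^kV$. Hence $V(t)$ converges in $C^\infty$ to a smooth unit section
as $t\to t_{\max}$. Restart the flow from this section. All spatial derivatives
of the joined solution are continuous across $t_{\max}$, and \eqref{flow}
expresses the time derivatives in terms of them. We obtain a smooth solution on
a longer interval, which contradicts maximality.
\end{proof}

\section{Convergence to a torsion-free $G_2$-structure}\label{secConv}

Assume now that $M$ is connected; otherwise, treat each component separately.
By (b), a unit section $U$ defines a torsion-free $G_2$-structure exactly when
$DU=0$.

\begin{theorem}\label{thmConv}
Let $U$ be a unit section with $\sigma_U(\varphi)$ torsion-free, and suppose
that $\langle V_0,U\rangle$ vanishes nowhere. Then the solution of \eqref{flow}
exists for all $t\ge0$ and converges in $C^\infty$ to a unit section $V_\infty$
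with $\sigma_{V_\infty}(\varphi)$ torsion-free. If $(M,g)$ has no nonzero
parallel vector field, then $V_\infty=\pm U$, with the sign of
$\langle V_0,U\rangle$.
\end{theorem}

The sign does not affect the $G_2$-structure. Replacing $U$ by $-U$ if
necessary, we set
\[
f=\langle V,U\rangle\le1,\qquad m=\min_Mf(\cdot,0)>0 .
\]
Since $DU=0$, equation \eqref{flow} gives
\begin{equation}\label{feq}
Lf=ef .
\end{equation}
While $f$ is positive we have $Lf\ge0$, so its minimum cannot decrease. Thus
\begin{equation}\label{fmin}
f\ge m\qquad\text{on }M\times[0,t_{\max}).
\end{equation}
This bound, and the use of $\int_Mf\vol$ below, come from
\cite[Lemmas 8.3 and 8.4]{Gri19}.

\begin{lemma}\label{lemGrad}
Let $K=\max\{\Lambda(0),1,7c_1\}$. Then $e\le K/m^2$ on $M\times[0,t_{\max})$.
\end{lemma}

\begin{proof}
Split $D^2V=P+N\otimes V$, where $P$ is orthogonal to $V$ and
\[
N_{ab}=\langle D_aD_bV,V\rangle=-\langle D_aV,D_bV\rangle .
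\]
The trace of $N$ is $-e$, so $|N|^2\ge e^2/7$. Also
$\nabla_ae=2\langle P_{ab},D^bV\rangle$, so $|\nabla e|^2\le4e|P|^2$. Since
$|D^2V|^2=|P|^2+|N|^2$, inequality \eqref{evol1} shows that, where $e>0$,
\begin{equation}\label{refined}
Le\le-\frac{|\nabla e|^2}{2e}+\frac{12}7e^2+c_1(1+e).
\end{equation}

Fix $t'<t_{\max}$, and let $(x,t)$ maximize $e/f^2$ on $M\times[0,t']$. Suppose
that $e(x,t)>K$. Then $t>0$, so at this point $L\log(e/f^2)\ge0$ and
$\nabla e/e=2\nabla f/f$. By \eqref{feq} and \eqref{refined},
\begin{align*}
0&\le\frac{Le}e+\frac{|\nabla e|^2}{e^2}-\frac{2Lf}f-\frac{2|\nabla f|^2}{f^2}
=\frac{Le}e+\frac{|\nabla e|^2}{2e^2}-2e\\
&\le-\frac27e+c_1\Bigl(1+\frac1e\Bigr)\le-\frac27e+2c_1<0 .
\end{align*}
This contradiction shows that $e(x,t)\le K$. By \eqref{fmin}, we get
$e\le e/f^2\le K/m^2$ on all of $M\times[0,t']$.
\end{proof}

\begin{lemma}\label{lemUnif}
If $e$ is bounded on $M\times[0,\infty)$, then so is $u_k=|D^kV|^2$ for every
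$k$.
\end{lemma}

\begin{proof}
We show by induction that $u_k$ is bounded and that $Lu_k\le-u_{k+1}+C$. For
$k=1$ this follows from \eqref{evol1}. Assume it for all orders less than $k$.
Lemma \ref{lemLin} gives $Lu_k\le-u_{k+1}+B(1+u_k)$ for some $B>0$. The function
$h=u_k+(B+1)u_{k-1}$ then satisfies
\[
Lh\le-u_k+C\le-h+C'.
\]
By the maximum principle $h$ is bounded. Hence $u_k$ is bounded, and both claims
follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmConv}]
Lemma \ref{lemGrad} and Theorem \ref{thmMain} give $t_{\max}=\infty$. By Lemma
\ref{lemUnif} and the Arzel\`a--Ascoli theorem, the family $\{V(t)\}$ is
precompact in $C^\infty$. Integrating \eqref{feq}, we find
\[
\frac d{dt}\int_Mf\vol\ge m\int_Me\vol .
\]
Since $f\le1$, there are times $t_i\to\infty$ at which $\int_Me\vol\to0$. Along
a subsequence, $V(t_i)$ converges in $C^\infty$ to a unit section $V_\infty$
with $DV_\infty=0$.

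For large $i$, apply \eqref{fmin} with $V_\infty$ in place of $U$ and with
initial time $t_i$. This gives
\[
\inf_{t\ge t_i}\min_M\langle V(t),V_\infty\rangle
\ge\min_M\langle V(t_i),V_\infty\rangle\longrightarrow1 .
\]
So $V(t)\to V_\infty$ uniformly as $t\to\infty$. By precompactness, the
convergence holds in $C^\infty$.

Finally, write $V_\infty=AU$ with $A=V_\infty U^{-1}$. By (a),
$0=DV_\infty=(\nabla A)U$, so $\operatorname{Im}A$ is a parallel vector field.
If it vanishes, then $A=\pm1$, and \eqref{fmin} forces $A=1$.
\end{proof}

\begin{corollary}
There is an $\varepsilon>0$ such that every solution of \eqref{flow} with
$\Lambda(0)<\varepsilon$ exists for all time and converges in $C^\infty$ to a
section that defines a torsion-free $G_2$-structure.
\end{corollary}

\begin{proof}
Otherwise there are unit sections $W_i$ with $\max_M|DW_i|\to0$, none of which
satisfies the hypothesis of Theorem \ref{thmConv} for any $U$. By the
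Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a continuous unit
section $U$. If $\Pi_\gamma$ is parallel transport for $D$ along a path $\gamma$
from $x$ to $x'$, then
\[
|W_i(x')-\Pi_\gamma W_i(x)|\le\operatorname{length}(\gamma)\max_M|DW_i| .
\]
Thus $U$ is invariant under parallel transport, so it is smooth and $DU=0$. But
$\langle W_i,U\rangle>0$ for large $i$ in the subsequence, a contradiction.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{thmConv} cannot be weakened to
$\langle V_0,U\rangle\ge0$. On the flat torus $\mathbb R^7/(2\pi\mathbb Z)^7$
with constant $\varphi$, the imaginary section
$V=\cos(x^1)\,\partial_1+\sin(x^1)\,\partial_2$ is stationary, is orthogonal to
$U=1$, and has $|DV|=1$.
\end{remark}

\section{Concluding remarks}

The analysis above uses only that $D$ is a metric connection and that $|V|=1$.
Theorem \ref{thmMain} therefore holds for unit sections of any Euclidean vector
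bundle with a metric connection over a closed manifold, the setting of
\cite{Teleman}. The constant $C_0$ then depends on $\Ric$, $F$ and $\dv F$.
Keeping the term $-2|D^2V|^2\le-\frac27e^2$ in \eqref{evol1} also improves the
rate in dimension $7$: the same proof gives
$\Lambda(t)\ge\frac7{12(t_{\max}-t)}-C_0$.

Our bounds for the higher derivatives depend on the initial section, which is
enough for continuation and convergence. We have not reproved the
scale-invariant estimates, the monotonicity formula or the
$\varepsilon$-regularity theorem of \cite{Gri19,DGK}. They remain the natural
tools for studying the shape of a singularity.

\begin{thebibliography}{99}

\bibitem{Bagaglini}
L. Bagaglini, The energy functional of $G_2$-structures compatible with a
background metric, \emph{J. Geom. Anal.} 31 (2021).

\bibitem{Bryant}
R. L. Bryant, Some remarks on $G_2$-structures, in \emph{Proceedings of G\"okova
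Geometry-Topology Conference 2005}, 75--109.

\bibitem{Choi}
H. I. Choi, On the Liouville theorem for harmonic maps, \emph{Proc. Amer. Math.
Soc.} 85 (1982), 91--94.

\bibitem{DGK}
S. Dwivedi, P. Gianniotis and S. Karigiannis, A gradient flow of isometric
$G_2$-structures, \emph{J. Geom. Anal.} 31 (2021); arXiv:1904.10068.

\bibitem{ES}
J. Eells and J. H. Sampson, Harmonic mappings of Riemannian manifolds,
\emph{Amer. J. Math.} 86 (1964), 109--160.

\bibitem{FFLMS}
D. Fadel, U. Fowdar, E. Loubeau, A. J. Moreno and H. N. S\'a Earp, Flows of
geometric structures II, arXiv:2607.23231.

\bibitem{FLMS}
D. Fadel, E. Loubeau, A. J. Moreno and H. N. S\'a Earp, Flows of geometric
structures, \emph{J. Reine Angew. Math.} 817 (2024); arXiv:2211.05197.

\bibitem{Gri17}
S. Grigorian, $G_2$-structures and octonion bundles, \emph{Adv. Math.} 308
(2017), 142--207.

\bibitem{Gri19}
S. Grigorian, Estimates and monotonicity for a heat flow of isometric
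$G_2$-structures, \emph{Calc. Var. Partial Differential Equations} 58 (2019);
arXiv:1904.09010.

\bibitem{Jost}
J. Jost, Ein Existenzbeweis f\"ur harmonische Abbildungen, die ein
Dirichletproblem l\"osen, mittels der Methode des W\"armeflusses,
\emph{Manuscripta Math.} 34 (1981), 17--25.

\bibitem{Liu}
Y. Liu, Control of harmonic map heat flow with an external field,
arXiv:1809.01447.

\bibitem{LSE}
E. Loubeau and H. N. S\'a Earp, Harmonic flow of geometric structures,
\emph{Ann. Global Anal. Geom.} 64 (2023); arXiv:1907.06072.

\bibitem{Shi}
W.-X. Shi, Deforming the metric on complete Riemannian manifolds,
\emph{J. Differential Geom.} 30 (1989), 223--301.

\bibitem{Taylor}
M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations},
2nd ed., Springer, 2011.

\bibitem{Teleman}
A. Teleman, Harmonic sections in sphere bundles, normal neighborhoods of
reduction loci, and instanton moduli spaces on definite $4$-manifolds,
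arXiv:0704.2625.

\bibitem{Topping}
P. Topping, \emph{Lectures on the Ricci Flow}, London Math. Soc. Lecture Note
Series 325, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
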